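\documentclass[prd,aps,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Reconstructing the neutron-star equation of state from inspiralling binary neutron stars with guaranteed coverage and no parameterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stacked measurements of the tidal deformability $\lambda$ in binary neutron star inspirals constrain the equation of state (EOS), but the resulting error bands are conditional on a parameterization or a prior. We construct a band that is valid for every causal EOS. It rests on a comparison theorem, which we prove in full general relativity: raising the pressure at any set of energy densities cannot lower the maximum mass, nor the radius or $\lambda$ at any mass. Arbitrary phase transitions are allowed. When several stars share a mass, our results refer to the one with the lowest central pressure. The theorem bounds the likelihood of all EOSs lying between two curves by solving the structure equations for those two curves alone. This gives bands for the pressure, radius, and $\lambda$ that contain the truth with a prescribed probability, simultaneously for all densities, masses, and numbers of events. Under refinement, the pressure band converges to the exact envelope of an infinite-dimensional confidence set. We also prove that $\lambda(M)$ on a connected branch determines a piecewise-analytic EOS uniquely, given the EOS in the lightest star. All results are analytic, and we make no numerical forecast of the band width.
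\end{abstract}

\maketitle

\section{Introduction}

The gravitational-wave (GW) signal of a binary neutron star (BNS) inspiral depends on the equation of state (EOS) of cold dense matter mainly through the tidal deformability $\lambda$ of each neutron star (NS)~\cite{FH,Hinderer}. Lackey and Wade~\cite{LW} showed how to stack many events into a measurement of a four-parameter piecewise polytrope, and forecast that a year of data would usually fix the pressure to better than a factor of two. Their credible regions, however, presume that the parameterization is right. For one of the seven tabulated EOSs that they injected, ALF2, the truth fell outside the 95\% region near $10^{14.5}$~g/cm$^3$.

Later work has used more flexible priors, including Gaussian processes~\cite{LE} and constrained bridges~\cite{Gorda}, and has extended stacking to third-generation detectors~\cite{Wouters}. The results still depend on the correlations between densities that the prior imposes~\cite{Legred}. Conformal prediction has been applied to posterior samples~\cite{Conformal}, but its guarantee refers to the distribution of those samples and not to the true EOS. Sampling also cannot show that no EOS outside a band fits the data. Kurkela and Malik~\cite{KM}, for example, found that an ensemble of $10^6$ sound-speed models missed allowed radii by up to 0.5~km.

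A separate line of work seeks limits that hold for all EOSs. Rhoades and Ruffini~\cite{RR} argued that the stiffest causal EOS maximizes the mass, although Hartle~\cite{Hartle78} noted that the argument was incomplete. Van Oeveren and Friedman~\cite{VF} used the same EOS to set an upper limit on $\lambda$. Most recently, Sun and Lattimer~\cite{SL} identified the extremal EOSs for the mass, radius, and $\lambda$ with Pontryagin's principle, finding the signs of the switching functions by numerical integration. These results concern a few extremal EOSs. Inference from a catalog requires an ordering of two \emph{arbitrary} EOSs. It is widely expected that a stiffer EOS gives a larger $\lambda$, but we know of no proof. The expectation is not obvious in general relativity, where added pressure also gravitates and where the tidal equation contains the inverse sound speed.

There is a similar gap in the inverse problem. Lindblom~\cite{Lindblom} showed how to recover the EOS from the mass-radius curve. For $\lambda(M)$, the corresponding statement, on which Ref.~\cite{LW} relies, is supported by the numerical experiments of Lindblom and Indik~\cite{LI}.

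In this paper we prove the ordering, with no restriction on the compactness, the sound speed, or the number and strength of phase transitions. We use it to turn the stacked likelihood of Ref.~\cite{LW} into a confidence band that is valid for every causal EOS and that needs only finitely many stellar sequences to evaluate. The ordering also gives a uniqueness theorem for the $\lambda(M)$ inverse problem, and analytic proofs of the upper limits on the mass, radius, and $\lambda$ in Refs.~\cite{RR,VF,SL}.

Section~\ref{sec:signal} states our assumptions about the data. We prove the comparison theorem in Section~\ref{sec:eos} and construct the band in Section~\ref{sec:inference}. Section~\ref{sec:results} establishes the properties of the band and the uniqueness theorem. We treat systematic errors in Section~\ref{sec:systematic} and the remaining limitations in Section~\ref{sec:discussion}. We set $G=c=1$.

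\section{The BNS inspiral signal}
\label{sec:signal}

For component masses $m_1$ and $m_2$, the leading tidal term in the GW phase is proportional to~\cite{FH}
\begin{equation}
\tilde\Lambda=\frac{16}{13}\,\frac{(1+12m_2/m_1)\lambda_1+(1+12m_1/m_2)\lambda_2}{(m_1+m_2)^5},
\end{equation}
which increases with both $\lambda_1$ and $\lambda_2$. We will not need a particular waveform model. As in Ref.~\cite{LW}, we summarize event $i$ by the probability density of its data $d_i$, marginalized over the extrinsic parameters,
\begin{equation}
L_i(d_i\,|\,m_1,m_2,\lambda_1,\lambda_2,b).
\end{equation}
It is normalized over the data that would count as a detection. The vector $b$ ranges over a compact set and collects any unknowns shared by all events, such as waveform coefficients and population parameters.

We assume that the events are independent. The masses of detected systems lie in a bounded range and have a density $\pi(m_1,m_2|b)$ that does not depend on the EOS. For given data, $\pi L_i$ is assumed to be bounded and to be continuous in $(\lambda_1,\lambda_2,b)$.

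\section{The EOS and the tidal deformability}
\label{sec:eos}

\subsection{EOS constraints}

By an EOS we mean a continuous, nondecreasing function $p=P(\epsilon)$ of the energy density, defined on $[\epsilon_s,\epsilon_{\max}]$, with $P(\epsilon_s)=0$. The constant $\epsilon_s>0$ may be arbitrarily small and $\epsilon_{\max}$ arbitrarily large. Flat pieces of $P$ are first-order phase transitions. We write $\epsilon_P(p)=\min\{\epsilon:P(\epsilon)\ge p\}$ for the inverse.

The results of this section need nothing more. For the inference we add the constraints used in Ref.~\cite{LW}:
\begin{enumerate}
\item The EOS is known up to a density $\epsilon_0$, where the pressure is $p_0$.
\item Above $\epsilon_0$ it is causal, so its slope lies between 0 and 1.
\item The maximum mass is at least an observed value $M_{\rm obs}$.
\end{enumerate}
We denote by $\mathcal E$ the set of EOSs obeying the first two constraints. By the Arzel\`a--Ascoli theorem, it is compact in the uniform norm.

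\subsection{Structure equations}

We label shells by the enclosed gravitational mass $m$ and describe a configuration by $V(m)=4\pi r(m)^3/3$, so that $\epsilon=1/V'$. A \emph{profile} of mass $M$ is a convex function $V$ on $[0,M]$ with $V(0)=0$ and slopes in $[1/\epsilon_{\max},1/\epsilon_s]$. Convexity means that the density does not increase outward. The radius is $R=r(M)$. Equations involving $V'$ are understood to hold almost everywhere.

The pressure $p_V(m)$ needed to hold a profile in equilibrium solves the Tolman--Oppenheimer--Volkoff equation
\begin{equation}
\label{eq:tov}
-\frac{dp}{dm}=(1+pV')\,\frac{m+4\pi r^3p}{4\pi r^3(r-2m)},\qquad p(M)=0 .
\end{equation}
We call $V$ \emph{regular} if $r>2m$ on $(0,M]$ and $p_V$ exists and is bounded there. Then $p_V$ is strictly decreasing. A \emph{star} of the EOS $P$ is a regular profile with $p_V=P(1/V')$.

Let a dot denote $d/dt$ with $t=\ln r$, and define
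\begin{equation}
\beta=\frac mr,\quad e=4\pi r^2\epsilon,\quad w=4\pi r^2p,\quad
n=1-2\beta,\quad s=\beta+w,\quad \sigma=\frac sn .
\end{equation}
Then $\dot\beta=e-\beta$ and $\dot w=2w-\sigma(e+w)$. The logarithmic derivative $y=\dot H/H$ of the static quadrupolar metric perturbation obeys~\cite{Hinderer,PPL}
\begin{equation}
\label{eq:y}
\dot y=-y^2-\frac{1+w-e}{n}\,y+4\sigma^2+\frac{6-5e-9w-(e+w)\,d\epsilon/dp}{n},
\end{equation}
with $y=2$ at the center. We remove the sound speed by changing to the variable
\begin{equation}
u=\tfrac12\left[s(y+2\sigma)-(e+w-2\beta)\right],\qquad \zeta=u/s .
\end{equation}
Since $\dot e=2e-\sigma(e+w)\,d\epsilon/dp$, Eq.~\eqref{eq:y} becomes
\begin{equation}
\label{eq:u}
\dot u=2\sigma-uy=2\sigma(1+u)-\frac us\,(e+w-2\beta+2u).
\end{equation}
This is the Riccati form of the homogeneous part of Hartle's $\ell=2$ equations~\cite{Hartle67}. Continuity of $u$ at a density jump, including one at the surface, is the usual junction condition $\Delta y=\Delta e/s$~\cite{TK}. The condition at the center gives $\zeta\to1/2$, so $u$ is positive there and tends to zero.

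Outside the star, $H\propto H_g+3\lambda H_d$. The growing solution is $H_g=r(r-2M)$. The decaying solution $H_d\propto Q_2^2(r/M-1)$ is positive and is normalized to approach $r^{-3}$~\cite{Hinderer}. The first has $u_g=2\beta(1+\sigma)$. The second has $u_d<0$, because Eq.~\eqref{eq:u} gives $d(u_dH_d)/dt=2\sigma H_d>0$ and $u_dH_d$ vanishes at infinity. As $uH$ is linear in $H$ and $\dot H$, matching at the surface gives
\begin{equation}
\label{eq:lambda}
\lambda=\frac{H_g}{3H_d}\,\frac{u_g-u}{u-u_d}\bigg|_{r=R}.
\end{equation}
At fixed $M$ and $R$, therefore, $\partial\lambda/\partial u<0$ for all $u\ge0$.

The density enters the equations for $(\beta,w,u)$ linearly. We can write $d/dt=Y+eX$, where
\begin{align}
X&=\partial_\beta-\sigma\,\partial_w-\zeta\,\partial_u,\\
Y&=-\beta\,\partial_\beta+(2-\sigma)w\,\partial_w+\left[2\sigma(1+u)-\zeta(w-2\beta+2u)\right]\partial_u .
\end{align}
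The operator $X$ adds mass at fixed radius, and $Y$ moves outward at fixed mass. We will use the derivatives
\begin{align}
X\sigma&=\frac{1+\sigma}{n}, &
Y\sigma&=\frac{(2-\sigma)w-(1+2\sigma)\beta}{n},\label{eq:dsigma}\\
X\zeta&=-\frac{(2-\sigma)\zeta}{s}, &
Y\zeta&=\frac2n+2\sigma\zeta-2\zeta^2-\zeta\,\frac{(3-\sigma)w-3\beta}{s}.\label{eq:dzeta}
\end{align}

\subsection{Bounds inside a star}
\label{sec:bounds}

Every regular profile satisfies
\begin{equation}
\label{eq:bounds}
\sigma\le4,\qquad 0\le\zeta<2+2\sigma .
\end{equation}

The first inequality is a form of Buchdahl's bound~\cite{Buchdahl}, which we rederive in our variables. Convexity gives $e\le3\beta$. For $k=\sqrt n\,\sigma/r^2$, Eq.~\eqref{eq:dsigma} gives $\dot k/k=(e-3\beta)/s-\sigma\le-\sigma$, so that $d(1/k)/dr\ge r/\sqrt n$. The mean density does not increase outward, so $n(r')\le1-2\beta(r)r'^2/r^2$ for $r'<r$. Integrating from the center yields $1/k\ge r^2/(1+\sqrt n)$, or $\sigma\le1+1/\sqrt n$. Since also $\sigma\ge\beta/n=(1-n)/(2n)$, we find $n\ge1/9$ and $\sigma\le4$.

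For the second inequality, let $u^{(m_0)}$ solve Eq.~\eqref{eq:u} on $[m_0,M]$ with $u=0$ at some $m_0>0$. It stays nonnegative because $\dot u=2\sigma>0$ wherever $u=0$. Now set $g=2+2\sigma-\zeta$. Wherever $g=0$, Eqs.~\eqref{eq:dsigma} and~\eqref{eq:dzeta} and the identity $1/n=1+2\sigma\beta/s$ give
\begin{equation}
\label{eq:barrier}
\dot g=Yg+eXg=(12+20\sigma)\frac ws+\frac{2e\zeta}{s}>0 .
\end{equation}
Thus $g$, which starts positive, cannot reach zero, and $u^{(m_0)}$ obeys Eq.~\eqref{eq:bounds}.

Solutions of Eq.~\eqref{eq:u} do not cross. As $m_0\to0$, the functions $u^{(m_0)}$ therefore increase to a solution $u$ with $0\le u\le10s$, which vanishes at the center. It has $g\ge0$, and Eq.~\eqref{eq:barrier} excludes $g=0$. It is the only nonnegative solution that vanishes at the center. Indeed, the difference $D$ of two such solutions $u_1$ and $u_2$ satisfies
\begin{equation}
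\dot D=\left[2\sigma-\frac{e+w-2\beta+2u_1+2u_2}{s}\right]D ,
\end{equation}
and the bracket is negative near the center, where $e/\beta\to3$ and $\sigma\to0$. So $|D|$ cannot grow from zero. Hence $u$ is the physical solution, and Eq.~\eqref{eq:lambda} assigns to each regular profile a deformability $\lambda[V]$. This is positive, since $\zeta<2+2\sigma$ at the surface means $u<u_g$.

\subsection{Comparison of profiles}
\label{sec:profiles}

The main step is to show that moving shells outward lowers the pressure and raises the deformability. \emph{If $V_0$ is regular and $V_1\ge V_0$ is a profile of the same mass, then $V_1$ is regular and}
\begin{equation}
\label{eq:profilecomp}
p_{V_1}(m)\le p_{V_0}(m)\ \ \text{for all }m,\qquad \lambda[V_1]\ge\lambda[V_0].
\end{equation}
\emph{The second inequality is strict unless $V_1=V_0$.}

We prove this along the path of profiles $V_\tau=(1-\tau)V_0+\tau V_1$. On it $r>2m$, and $\xi=\partial_\tau\ln r\ge0$ at fixed $m$. Because $e\,dt=dm/r$, the pair $z=(w,u)$ satisfies
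\begin{equation}
\label{eq:dz}
dz=Yz\,dt+Xz\,\frac{dm}{r}.
\end{equation}
On an interval $[m_0,M]$ this is an ordinary differential equation in $m$ whose coefficients are bounded and measurable in $m$ and smooth in $(z,\tau)$. Its solutions are therefore differentiable in $\tau$.

The derivative of Eq.~\eqref{eq:dz} with respect to $\tau$ contains the term $Yz\,d\xi$, which has no definite sign. We eliminate it with the substitution
\begin{equation}
\hat z=\partial_\tau z-\xi\,Yz ,
\end{equation}
known in control theory as Goh's transformation~\cite{Goh}. Let $J$ be the Jacobian of $Yz+eXz$ with respect to $z$ at fixed $\beta$ and $e$. Using $\partial_\tau\beta=\xi\,Y\beta$, we have
\begin{align}
d(\partial_\tau z)&=Yz\,d\xi+J\hat z\,dt+\xi\,YYz\,dt+\xi\,(YXz-Xz)\,\frac{dm}{r},\\
d(\xi\,Yz)&=Yz\,d\xi+\xi\,YYz\,dt+\xi\,XYz\,\frac{dm}{r}.
\end{align}
Subtracting, and writing $B_z=YXz-XYz-Xz$, we obtain
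\begin{align}
d\hat w/dt&=J_{ww}\hat w+e\,\xi B_w,\label{eq:what}\\
d\hat u/dt&=J_{uu}\hat u+J_{uw}\hat w+e\,\xi B_u.\label{eq:uhat}
\end{align}

The result follows from the signs of $B_w$, $B_u$, and $J_{uw}$. We have $YXw=-Y\sigma$ and $YXu=-Y\zeta$, while Eqs.~\eqref{eq:dsigma} and~\eqref{eq:dzeta} and the identity $u/n=\sigma\zeta$ give
\begin{align}
XYw&=-(2-\sigma)\sigma-\frac{(1+\sigma)w}{n},\\
XYu&=\frac{2(1+\sigma)}{n}+\left[2+\sigma+2\sigma^2+(2-\sigma)\frac{w-2\beta}{s}\right]\zeta+(6-2\sigma)\zeta^2 .
\end{align}
Collecting terms, and differentiating Eq.~\eqref{eq:u} with respect to $w$, we find
\begin{align}
B_w&=\sigma^2+2\sigma+\frac{2\beta}{n}>0,\label{eq:Bw}\\
-B_u&=\frac{4+2\sigma}{n}+\left(3\sigma+2\sigma^2+\frac{2\beta}{n}\right)\zeta+(4-2\sigma)\zeta^2,\label{eq:Bu}\\
J_{uw}&=\frac{2(1+u)}{n}+\frac{u\,(e-3\beta+2u)}{s^2}.\label{eq:Juw}
\end{align}
Wherever Eq.~\eqref{eq:bounds} holds, $J_{uw}\ge2-3\zeta+2\zeta^2>0$ because $\beta\le s$. In addition, $-B_u\ge4$. This is immediate for $\sigma\le2$. For $2<\sigma\le4$ we use $\zeta<2+2\sigma$ in the last term of Eq.~\eqref{eq:Bu} to get
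\begin{equation}
-B_u\ge4+(8+7\sigma-2\sigma^2)\,\zeta\ge4 .
\end{equation}

Consider first the pressure. At the surface $w=Yw=0$ for all $\tau$, so $\hat w(M)=0$. Integrating Eq.~\eqref{eq:what} inward gives $\hat w\le0$, and thus
\begin{equation}
4\pi r^2\,\partial_\tau p=\hat w-\xi\sigma w\le0 .
\end{equation}
The resulting bound $0\le p_{V_\tau}\le p_{V_0}$ lets us continue the solution on $[m_0,M]$ from $\tau=0$ to $\tau=1$. As $m_0$ is arbitrary, every $V_\tau$ is regular. This proves the first inequality in Eq.~\eqref{eq:profilecomp}, and makes Eq.~\eqref{eq:bounds} available along the whole path.

Next apply Eq.~\eqref{eq:uhat} to the solutions $u^{(m_0)}$. The initial value is $\hat u(m_0)=-2\sigma\xi\le0$. Both source terms are nonpositive, so $\hat u\le0$ out to the surface. In vacuum the evolution is generated by $Y$, and the right side of Eq.~\eqref{eq:lambda} does not depend on the vacuum radius at which it is evaluated. The part of the variation along $Y$ therefore drops out, leaving
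\begin{equation}
\partial_\tau\lambda=\frac{\partial\lambda}{\partial u}\,\hat u(M)\ge0 .
\end{equation}
Integrating over $\tau$ and letting $m_0\to0$ gives $\lambda[V_1]\ge\lambda[V_0]$. If $V_1\ne V_0$, then $\xi$ has a positive lower bound on some interval $[m_a,m_b]$ with $m_a>0$. The coefficient $J_{uu}$ is bounded on $[m_a,M]$, uniformly in $\tau$ and in $m_0<m_a$. Since $-B_u\ge4$, the derivative $\partial_\tau\lambda$ has a positive lower bound with the same uniformity, and the inequality stays strict in the limit. This completes the proof.

We also need a continuity property. \emph{If profiles $V_k$ converge pointwise to $V$ and all lie above one regular profile $W$, then $p_{V_k}\to p_V$ on $(0,M]$ and $\lambda[V_k]\to\lambda[V]$.} To see this, note that convexity gives $V_k'\to V'$ almost everywhere. The bounds $p_{V_k}\le p_W$ and $0\le u_k\le10s_k\le{\rm const}\times m^{2/3}$ make these functions uniformly Lipschitz on each $[m_0,M]$. By dominated convergence, every subsequential limit solves Eqs.~\eqref{eq:tov} and~\eqref{eq:u} for $V$, with $u$ nonnegative and vanishing at the center. That solution is unique, so the whole sequence converges.

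\subsection{Comparison of EOSs}
\label{sec:eoscomp}

We say that $P$ \emph{supports} a regular profile $W$ if $p_W\le P(1/W')$, meaning that the matter can supply at least the pressure that the profile needs. \emph{If $P$ supports some profile of mass $M$, then it has a star $V_P^M$ of that mass such that}
\begin{equation}
\label{eq:principal}
V_P^M\ge W\quad\text{for every profile $W$ of mass $M$ that $P$ supports.}
\end{equation}

We construct this star by monotone iteration, a standard method for elliptic problems~\cite{Sattinger} that Eq.~\eqref{eq:profilecomp} makes applicable here. Fix a supported $W$. For profiles $V\ge W$ define
\begin{equation}
(TV)(m)=\int_0^m\frac{dm'}{\epsilon_P(p_V(m'))}.
\end{equation}
This is well defined because $p_V\le p_W\le P(\epsilon_{\max})$, and it is a profile because $p_V$ decreases outward. By Eq.~\eqref{eq:profilecomp}, $T$ preserves order. The support condition gives $TW\ge W$. The profile $U_0=m/\epsilon_s$ lies above all others, so the iterates $U_k=T^kU_0$ decrease to a profile $V\ge W$, and $p_{U_k}\to p_V$. The monotone function $\epsilon_P$ has at most countably many jumps, and $p_V$ takes each value at most once. Dominated convergence then gives $TV=V$, so $V$ is a star. The sequence $U_k$ does not depend on $W$, which proves Eq.~\eqref{eq:principal}.

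We call $V_P^M$ the \emph{principal star}. An EOS supports its own stars, so among all stars of mass $M$ the principal one has the lowest central pressure, the largest radius $R_P(M)$, and the largest deformability $\lambda_P(M)$. If there is no star of mass $M$, we treat the object as a black hole and set $\lambda_P=0$ and $R_P=2M$. We write $M_{\max}(P)$ for the supremum of the stellar masses.

If $P_A\ge P_B$, then $P_A$ supports every star of $P_B$. Equations~\eqref{eq:profilecomp} and~\eqref{eq:principal} now give the comparison theorem. \emph{If $P_A(\epsilon)\ge P_B(\epsilon)$ at all densities, then for all $M$}
\begin{equation}
\label{eq:main}
\lambda_A(M)\ge\lambda_B(M),\qquad R_A(M)\ge R_B(M),\qquad M_{\max}(P_A)\ge M_{\max}(P_B).
\end{equation}

For cold catalyzed matter, the white-dwarf sequence ends near $1M_\odot$~\cite{BPS}. Above that mass, the principal star is the first NS of mass $M$ reached as the central pressure rises. To treat lower masses, we exclude white dwarfs by fixing a light reference NS of mass $M_0$ made of the known low-density matter. We take $U_0$ to be its profile, continued beyond $M_0$ with slope $1/\epsilon_s$, and admit only profiles below $U_0$. The added layers raise the pressure on $[0,M_0]$, so again $TU_0\le U_0$. The arguments of this section then hold unchanged for $M>M_0$.

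\subsection{Continuity in the EOS}
\label{sec:continuity}

A strong phase transition can make $\lambda_P(M)$ jump, so continuity in $P$ can fail at particular masses. The following statement is sufficient. \emph{If $P_k\to P$ uniformly, then}
\begin{equation}
\label{eq:cont}
M_{\max}(P_k)\to M_{\max}(P),\qquad
\lambda_{P_k}(M)\to\lambda_P(M)\ \ \text{for all but countably many }M .
\end{equation}

We derive it by trading pressure for mass. All stars have $R<R_s=(3/8\pi\epsilon_s)^{1/2}$, because $R>2M\ge8\pi\epsilon_sR^3/3$. Take a star of $P_B$ with mass $M$ and restrict its profile to $[0,M']$. The right side of Eq.~\eqref{eq:tov} increases with $p$ and is at least $m/(4\pi R_s^4)$. Removing the outer layers therefore lowers the required pressure everywhere by at least
\begin{equation}
p(M')\ge\delta=\frac{M^2-M'^2}{8\pi R_s^4}.
\end{equation}
Any EOS with $P_A\ge P_B-\delta$ supports the restricted profile, and so
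\begin{equation}
\label{eq:trade}
V_A^{M'}\ge V_B^M\quad\text{on }[0,M'].
\end{equation}
This shows that $M_{\max}^2$ is Lipschitz in $P$, and settles the case $M>M_{\max}(P)$.

Setting $A=B$ in Eq.~\eqref{eq:trade} shows that stars exist at all masses below $M_{\max}$ and that $V_P^M(m)$ is nonincreasing in $M$. Outside a countable set of masses, it is therefore continuous in $M$ for every rational $m<M$. Fix such an $M$, and choose $M_-<M<M_+<M_{\max}(P)$. For large $k$, Eq.~\eqref{eq:trade} gives $V_{P_k}^M\ge V_P^{M_+}$ on $[0,M]$ and $V_{P_k}^M\le V_P^{M_-}$ on $[0,M_-]$. Letting $M_\pm\to M$ shows that $V_{P_k}^M\to V_P^M$ at rational $m$, and hence everywhere because the slopes are bounded. The continuity property of Section~\ref{sec:profiles} then gives Eq.~\eqref{eq:cont}.

\section{Inference of the EOS}
\label{sec:inference}

\subsection{Confidence set}

We assume that the observed stars are principal stars, and return to this assumption in Section~\ref{sec:twins}. The density of the data from event $i$ is then
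\begin{equation}
\label{eq:f}
f_i(d_i|P,b)=\int dm_1dm_2\,\pi(m_1,m_2|b)\,
L_i\big(d_i|m_1,m_2,\lambda_P(m_1),\lambda_P(m_2),b\big).
\end{equation}
Let $\Pi$ be any normalized prior on $(P,b)$ chosen before the data are seen. It may be the piecewise-polytrope prior of Ref.~\cite{LW}, and it need not contain the true EOS. For $N$ events, the stacked likelihood and the evidence are
\begin{equation}
\mathcal L_N(P)=\max_b\prod_{i=1}^Nf_i(d_i|P,b),\qquad
Z_N=\int d\Pi(P,b)\prod_{i=1}^Nf_i(d_i|P,b).
\end{equation}
For $0<\alpha<1$ we define
\begin{equation}
\label{eq:C}
\mathcal C_N=\left\{P\in\mathcal E:\ \mathcal L_N(P)\ge\alpha Z_N,\ \ M_{\max}(P)\ge M_{\rm obs}\right\}.
\end{equation}
Using the evidence as a threshold is Robbins's construction of a confidence sequence~\cite{Robbins}; see also Ref.~\cite{WRB}. By itself, Eq.~\eqref{eq:C} is not usable. To exclude a single point $(\epsilon,p)$, one must bound the likelihood of the infinite-dimensional family of EOSs through that point. The comparison theorem supplies this bound.

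\subsection{Implementation}

A \emph{cell} is the set of all $P\in\mathcal E$ with $P^-\le P\le P^+$, for two given EOSs $P^\pm$. By Eq.~\eqref{eq:main}, every member satisfies $\lambda_{P^-}\le\lambda_P\le\lambda_{P^+}$. Its likelihood is therefore at most
\begin{equation}
\label{eq:cell}
\bar{\mathcal L}_N=\max_b\prod_{i=1}^N\int dm_1dm_2\,\pi(m_1,m_2|b)
\max_{\lambda_{P^-}(m_j)\le\lambda_j\le\lambda_{P^+}(m_j)}L_i(d_i|m_1,m_2,\lambda_1,\lambda_2,b).
\end{equation}
We discard the cell if $\bar{\mathcal L}_N<\alpha Z_N$ or if $M_{\max}(P^+)<M_{\rm obs}$. The test needs only the two stellar sequences of $P^-$ and $P^+$.

To cover $\mathcal E$ we use the standard lattice covering of Lipschitz functions~\cite{KT}. Let $\Delta=(\epsilon_{\max}-\epsilon_0)/K$ and $\epsilon_k=\epsilon_0+k\Delta$. Let $P^-$ run over the $2^K$ members of $\mathcal E$ that have slope 0 or 1 on each grid interval, and above $\epsilon_0$ set
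\begin{equation}
P^+=\min\{P^-+\Delta,\ p_0+\epsilon-\epsilon_0\}.
\end{equation}
These cells cover $\mathcal E$. Given $P$, the integers $j_k=\lfloor(P(\epsilon_k)-p_0)/\Delta\rfloor$ increase by 0 or 1 at each step, and we let $P^-$ interpolate the values $p_0+j_k\Delta$. Then $P^-\le P\le P^-+\Delta$ follows from monotonicity on the flat intervals and from causality on the others.

We denote the union of the retained cells by $\mathcal C_{N,K}$. The reported bands are
\begin{equation}
\label{eq:band}
\min P^-(\epsilon)\le p\le\max P^+(\epsilon),\qquad
\min\lambda_{P^-}(M)\le\lambda\le\max\lambda_{P^+}(M),
\end{equation}
and likewise for the radius, with the extrema taken over the retained cells. The test applies to cells of any size, so one may also discard large cells first and subdivide only those that remain.

\section{Results}
\label{sec:results}

\subsection{Coverage and convergence of the band}
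\label{sec:coverage}

Suppose that the true EOS $P_{\rm true}$ is any member of $\mathcal E$ with $M_{\max}\ge M_{\rm obs}$, and that the data follow Eq.~\eqref{eq:f} for some $b_{\rm true}$. Then:
\begin{enumerate}
\item \textit{Coverage.} With probability at least $1-\alpha$, the bands~\eqref{eq:band} contain the true pressure, radius, and deformability, simultaneously for all $\epsilon$, $M$, $N$, and $K$.
\item \textit{Convergence.} For fixed data with $\mathcal C_N$ nonempty, the edges of the pressure band converge uniformly, as $K\to\infty$, to the lower and upper envelopes of $\mathcal C_N$.
\end{enumerate}

To prove the first statement, note that $Z_N/\prod_if_i(d_i|P_{\rm true},b_{\rm true})$ is an average over $\Pi$ of likelihood ratios against the true distribution. It is thus a nonnegative supermartingale starting at 1. By Ville's inequality, such a sequence ever reaches $1/\alpha$ with probability at most $\alpha$~\cite{Robbins}. Outside that event, $P_{\rm true}\in\mathcal C_N$ for all $N$. By Eqs.~\eqref{eq:main} and~\eqref{eq:cell}, no cell that meets $\mathcal C_N$ is discarded, so $\mathcal C_N\subset\mathcal C_{N,K}$. Applying Eq.~\eqref{eq:main} to a cell containing $P_{\rm true}$ gives all three bands.

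For the second statement, choose a retained cell for each $K$ in any sequence $K\to\infty$. By compactness, we may pass to a subsequence on which $P^-$ and $P^+$ converge uniformly to a common $P\in\mathcal E$ and the maximizing $b$ in Eq.~\eqref{eq:cell} converges. By Eq.~\eqref{eq:cont}, $M_{\max}(P)\ge M_{\rm obs}$, and the intervals in Eq.~\eqref{eq:cell} shrink to $\lambda_P(m_j)$ for almost all masses. Dominated convergence gives $\mathcal L_N(P)\ge\limsup\bar{\mathcal L}_N\ge\alpha Z_N$, so $P\in\mathcal C_N$. The largest uniform distance from a member of $\mathcal C_{N,K}$ to its subset $\mathcal C_N$ therefore tends to zero, as claimed.

\subsection{Dependence on the number of events}

Coverage holds for any prior $\Pi$. If the prior is rich enough, the confidence set also eventually discards every EOS that the data can distinguish from the truth. Suppose that the events are identically distributed and that $\sup_{P,b}|\ln f(d|P,b)|$ has a finite mean. Suppose also that $\Pi$ gives positive weight to every neighborhood of $(P_{\rm true},b_{\rm true})$ within the allowed set. A prior with weight on each $P^-$ of each lattice, and full support in $b$, does so whatever the truth is. Then, almost surely, \emph{every limit point of a sequence $P_N\in\mathcal C_N$ reproduces the true distribution of the data for some $b$.}

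The argument follows Wald~\cite{Wald}. By Eq.~\eqref{eq:cont}, $f(d|P,b)$ is continuous on the compact set of allowed $(P,b)$. The uniform law of large numbers then shows that $N^{-1}\sum_i\ln f(d_i|P,b)$ converges uniformly to its mean $\ell(P,b)$, which is continuous. Restricting the evidence integral to small neighborhoods of the truth gives $\liminf N^{-1}\ln Z_N\ge\ell(P_{\rm true},b_{\rm true})$. A limit point thus satisfies $\ell(P,b)\ge\ell(P_{\rm true},b_{\rm true})$ for some $b$. The Kullback--Leibler divergence between the two data distributions is then zero.

\subsection{Uniqueness of the EOS}
\label{sec:unique}

At best, the data fix $\lambda(M)$ over the observed masses. We now show when this fixes the EOS. Call $P$ \emph{piecewise analytic} if, just to the right of each density, it equals a function that is analytic in a neighborhood of that density. Piecewise polytropes, finite spectral expansions, and the usual interpolated tables are of this kind, with any number of pieces and with density jumps allowed.

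\emph{Let $P_A$ and $P_B$ be piecewise analytic, and let both have principal stars for $M_1\le M\le M_2$ with central pressures $p_c^A(M)$ and $p_c^B(M)$ continuous in $M$. If the two EOSs agree up to the pressure $p_c^A(M_1)$, and $\lambda_A=\lambda_B$ on $[M_1,M_2]$, then they agree up to $p_c^A(M_2)$.}

Let $p_*$ be the largest pressure up to which $\epsilon_A(p)=\epsilon_B(p)$, and suppose that $p_*<p_c^A(M_2)$. If either principal star of mass $M$ has central pressure at most $p_*$, the two coincide. For if $p_c^A\le p_*$, then $V_A^M$ is also a star of $P_B$, so $V_B^M\ge V_A^M$. Equation~\eqref{eq:profilecomp} gives $p_c^B\le p_*$, and the same reasoning gives $V_A^M\ge V_B^M$.

Let $M_*<M_2$ be the largest mass with $p_c^A\le p_*$. For $M>M_*$ both central pressures exceed $p_*$, and by continuity both tend to $p_*$ as $M\to M_*$.

The difference $\epsilon_A-\epsilon_B$ has a strict, fixed sign on some interval $(p_*,p_*+\delta)$. This is clear if the two densities have different limits as $p$ decreases to $p_*$. If they have a common limit, then $P_A-P_B$ is analytic just to the right of it. It is not identically zero there, by the definition of $p_*$, and so has a fixed sign.

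Say that $\epsilon_A<\epsilon_B$ on this interval, the other case being symmetric. For $M$ slightly above $M_*$, the EOS $P_A$ supports $V_B^M$, but $V_B^M$ is not a star of $P_A$. Hence $V_A^M\ge V_B^M$ and $V_A^M\ne V_B^M$. The strict form of Eq.~\eqref{eq:profilecomp} gives $\lambda_A(M)>\lambda_B(M)$, a contradiction.

\subsection{Explicit limits}

When all the observational limits point in the same direction, no lattice is needed. Take a point $(\epsilon_*,p_*)$ with $0\le p_*-p_0\le\epsilon_*-\epsilon_0$. The members of $\mathcal E$ through it have a greatest and a least element, given above $\epsilon_0$ by
\begin{align}
P^\uparrow(\epsilon)&=\min\{p_0+\epsilon-\epsilon_0,\ p_*+\max(\epsilon-\epsilon_*,0)\},\\
P^\downarrow(\epsilon)&=\max\{p_0,\ p_*-\max(\epsilon_*-\epsilon,0)\}.
\end{align}
Consider any list of lower limits on $M_{\max}$ and on $\lambda$, $\tilde\Lambda$, or $R$ at given masses. By Eq.~\eqref{eq:main}, some EOS through the point satisfies the list if and only if $P^\uparrow$ does. The same holds for a list of upper limits and $P^\downarrow$. Both functions increase with $p_*$, so the optimal limit on the pressure at each density is found by bisection. Komoltsev and Kurkela~\cite{KK} used extremal EOSs through a point in a similar way for thermodynamic constraints, which involve no stellar structure.

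The greatest element of $\mathcal E$ itself is $p=p_0+\epsilon-\epsilon_0$. Equation~\eqref{eq:main} shows that it is a global maximizer of $M_{\max}$, $R(M)$, and $\lambda(M)$, for every choice of low-density EOS and matching point. This proves the corresponding upper limits of Refs.~\cite{RR,VF,SL}. It does not prove the lower limits of Ref.~\cite{SL} or the bound of Ref.~\cite{KM}, which combine constraints of opposite direction.

Finally, two limits need neither causality nor a known crust. Let $\lambda_{\rm u}(M,C)$ be the deformability of the uniform-density star with compactness $C<4/9$~\cite{DN}. A convex profile lies below its chord, so every star has
\begin{equation}
0<\lambda\le\lambda_{\rm u}(M,M/R).
\end{equation}
The uniform star has density $\epsilon_C=3C^3/(4\pi M^2)$, which we take to lie in the domain of $P$. An EOS supports it whenever $P(\epsilon_C)$ is at least its central pressure. A measurement $\lambda_P(M)<\lambda_{\rm u}(M,C)$ therefore implies
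\begin{equation}
P(\epsilon_C)<\epsilon_C\,\frac{1-\sqrt{1-2C}}{3\sqrt{1-2C}-1}.
\end{equation}

\section{Systematic errors}
\label{sec:systematic}

\subsection{Waveform model}

Reference~\cite{LW} found that unknown post-Newtonian terms could bias the EOS by more than its statistical error. If such terms are included in $b$, the coverage in Section~\ref{sec:coverage} holds for all values in their allowed range, whatever prior is placed on them. Waveform uncertainty then widens the band without invalidating it. The guarantee does not extend to effects that are missing from the waveform family altogether.

\subsection{EOS fit}

A parameterization enters our band only through the threshold $Z_N$. A poor one lowers the threshold and widens the band, so a failure of the kind seen for ALF2 can occur with probability at most $\alpha$.

The comparison theorem also bounds the error of a conventional fit. If the true pressure lies between $(1-\delta)P_{\rm fit}$ and $(1+\delta)P_{\rm fit}$, then the true $R(M)$ and $\lambda(M)$ lie between those of these two EOSs, however badly the fit represents the sound speed. This makes precise the observation in Ref.~\cite{LW} that $R$ and $\lambda$ are insensitive to fine structure in the EOS.

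\subsection{Twin stars}
\label{sec:twins}

A strong phase transition can produce a second stable star at the same mass, which is not principal. By Eqs.~\eqref{eq:profilecomp} and~\eqref{eq:principal}, its deformability lies between 0 and $\lambda_P(M)$. If such stars may be present in the population, one should replace $\lambda_{P^-}$ by 0 in Eq.~\eqref{eq:cell}. The cell containing the true EOS then still bounds the true likelihood, so the pressure band keeps its coverage. The tidal data, however, then limit the pressure only from below.

\section{Discussion}
\label{sec:discussion}

We have proved that the maximum mass of a relativistic star, and the radius and tidal deformability of the principal star of each mass, are monotone in the EOS. The proof comes down to the three signs in Eqs.~\eqref{eq:Bw}--\eqref{eq:Juw}. It allows the stacking method of Lackey and Wade to be extended from four parameters to all causal EOSs, with a coverage guarantee that holds for any number of events and does not depend on a prior.

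Three limitations remain. First, we have not evaluated the band for real or simulated data. It should be expected to be wider than a parametric credible band, and the gain is in its validity. Second, the number of cells grows exponentially with the resolution in the worst case, although the band is valid at every resolution. Third, the uniqueness theorem requires piecewise analyticity and knowledge of the EOS in the lightest observed star. We have not shown that the pressure band shrinks to zero width within all of $\mathcal E$. For a narrow range of masses it probably does not, since distinct EOSs with nearly equal $\lambda(M)$ are known~\cite{RM}. Every EOS that fits the data as well as the true one is retained along with it, so such degeneracies appear in the width of the band.

\end{document}
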